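\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equations for spaces of conics]{Equations for spaces of conics on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pan says that the conics through two general points of a smooth
complete intersection of low degree are parametrized by a smooth complete
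intersection. We give a short proof. All of these conics are plane sections of a
single quadric. Dividing the equations of the variety by this quadric leaves
remainders whose coefficients are the equations of the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$. For a smooth projective variety $X\subseteq\PP^n$, let
$\M_{0,2}(X,2)$ be the Kontsevich space of stable maps $(C,f,x_1,x_2)$ to $X$ of
genus $0$ and degree $2$ with two marked points \cite{FP}. Its evaluation
morphism is
\[
\ev:\M_{0,2}(X,2)\to X\times X,\qquad (C,f,x_1,x_2)\mapsto(f(x_1),f(x_2)).
\]
A subscheme of a projective space is a complete intersection of type
$(m_1,\dots,m_r)$ if it has codimension $r$ and is cut out by $r$ forms of these
degrees. Subtracting one tuple from another means deleting its entries.

\medskip
\noindent\textbf{Conditions.} The standing assumptions are these:
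\begin{itemize}
\item $X=\{G_1=\dots=G_c=0\}\subset\PP^n$ is a smooth complete intersection of
type $(d_1,\dots,d_c)$, with $c\ge1$ and all $d_i\ge2$;
\item the integer $e=n+1+c-2\sum_{i=1}^c d_i$ is nonnegative;
\item $\F$ is the scheme-theoretic fiber of $\ev$ over a general pair $(p,q)$.
\end{itemize}
Each point of $\F$ is an embedded conic through $p$ and $q$
(Lemma~\ref{conic}). Taking the plane of the conic defines a morphism
\[
\varphi:\F\to\PP^{n-2}=\PP^n/\Span(p,q)
\]
to the space of planes containing the line $\overline{pq}$. Its construction in
families is recalled in Section~\ref{main}.

The space $\F$ enters the work of de Jong and Starr on rational simple
connectedness \cite{DS}. Pan \cite[Theorem 1.1]{Pan} determined its structure,
and his result has been applied to strong approximation over function fields
\cite{CZ} and over number fields \cite{Zh}. Our purpose is to give a simpler
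proof of it.

\begin{theorem}[Pan]\label{thm}
Under the conditions above, $\F$ is smooth of the expected dimension $e$. The
morphism $\varphi$ is a closed immersion, and it identifies $\F$ with a complete
intersection in $\PP^{n-2}$ of type
\[
(1,1,\dots,d_1-1,d_1-1,d_1;\ \dots;\ 1,1,\dots,d_c-1,d_c-1,d_c)-(1,1,2).
\]
Here the $i$-th block contains each of $1,\dots,d_i-1$ twice and $d_i$ once.
\end{theorem}

Pan's hypothesis $n\ge2\sum d_i-c+1$ is the inequality $e\ge2$. The cases $e=0,1$
need no extra argument here. For $e\ge1$ the theorem shows that $\F$ is
connected, hence irreducible. For $e=0$ it shows that there are exactly
$\frac12\prod d_i!\,(d_i-1)!$ conics in $X$ through $p$ and $q$, a number that
Beauville found using quantum cohomology \cite{Be}.

Pan's proof first shows that $\varphi$ is an embedding and that the divisor of
reducible conics is a complete intersection. It then computes the class of this
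divisor by Grothendieck--Riemann--Roch, and passes from the divisor to $\F$ by a
criterion for complete intersections. We use none of these steps. We write down
the equations of $\F$ and the inverse of $\varphi$.

The closest earlier argument is that of Bonavero and H\"oring \cite[\S2.2]{BH},
for general $X$ with $e=0$. They restrict the $G_i$ to a variable plane through
$\overline{pq}$ and solve recursively for a conic factor and a residual curve.
They find that the plane determines the conic, and they obtain equations of the
degrees above. The idea of eliminating the conic is theirs. We add two things: a
fixed quadric, which turns the elimination into one substitution, and an
identification of the resulting scheme with $\F$ that is valid for every smooth
$X$. Our coordinates use the two tangent hyperplanes that appear in \cite{Pan},
and the computation imitates the familiar Taylor expansion for lines through a
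point, cf.\ \cite[Lemma 2.1]{CS}. In related work, Li and Pusey-Nazzaro
\cite[\S3.7]{LP} use an explicit complete intersection to compactify a space of
conics in projective space with contact conditions at two points, and Krishna
\cite{Kr} describes $\F$ directly for cubics and for intersections of two
quadrics.

The plan is as follows. Section~\ref{prelim} proves the standard facts that $\F$
consists of embedded conics and is smooth. Section~\ref{quadric} finds a quadric
containing all of these conics. In Section~\ref{division} we divide the $G_i$ by
this quadric and obtain a subscheme $Y\subseteq\PP^{n-2}$. Section~\ref{main}
shows that $Y$ is $\F$.

\medskip
We use the following notation.
\begin{itemize}
\item For $x\in X$, the projective tangent hyperplane of $\{G_1=0\}$ at $x$ is
$\TT_x$. It exists because $X$ is a smooth complete intersection.
\item A pair $(p,q)\in X\times X$ is \emph{transverse} if $q\notin\TT_p$ and
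$p\notin\TT_q$.
\end{itemize}

\section{Preliminaries}\label{prelim}

The two lemmas of this section are known, cf.\ \cite[Lemma 5.1]{DS}. We prove
them from the following general facts.
\begin{itemize}
\item[(a)] \emph{Generic smoothness} \cite[III.10.5 and III.10.7]{H}. A dominant
morphism of complex varieties is smooth on a dense open subset of the source. A
morphism from a smooth variety is smooth over a dense open subset of the target.
\item[(b)] \emph{Unobstructed stable maps.} If $(C,f,x_1,x_2)$ has no nontrivial
automorphisms and $H^1(C,f^*T_X)=0$, then $\M_{0,2}(X,2)$ is smooth at this
point, of dimension $\deg f^*T_X+\dim X-1$. See \cite[\S5.2]{FP}, where
convexity of the target serves to supply this vanishing.
\end{itemize}

Since $e\ge0$, the smooth complete intersection $X$ has positive dimension, so it
is irreducible. Its ideal $(G_1,\dots,G_c)$ contains no linear form, so
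$X\not\subseteq\TT_x$ for all $x$. Hence the transverse pairs form a dense open
subset of $X\times X$.

\begin{lemma}\label{conic}
Let $(C,f,x_1,x_2)$ lie over a transverse pair $(p,q)$. Then $f$ is an
isomorphism onto a smooth conic, or onto a pair of distinct meeting lines each of
which contains exactly one of $p,q$.
\end{lemma}

\begin{proof}
As $q\notin\TT_p$, we have $p\ne q$ and $\overline{pq}\not\subseteq X$. So the
connected curve $D=f(C)$ is not a line, and it has one of the two stated forms.
By degree, the noncontracted components of $C$ correspond bijectively to the
components of $D$ and map isomorphically onto them.

Suppose that $T\subset C$ is a maximal connected contracted curve. By stability,
its marked points and its points of intersection with the rest of $C$ number at
least three in total. Since $C$ is a tree, $T$ meets each noncontracted component
at most once. If $f(T)$ is a node of $D$, then $T$ has at most two intersection
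points and no marked point. Otherwise it has at most one of each. So there is no
such $T$, and $f:C\to D$ is an isomorphism.
\end{proof}

These stable maps have no nontrivial automorphisms. Over the transverse pairs,
$\M_{0,2}(X,2)$ is therefore a fine moduli scheme.

\begin{lemma}\label{smooth}
The general fiber $\F$ is empty or smooth of pure dimension $e$.
\end{lemma}

\begin{proof}
Let $N\subseteq\Mor(\PP^1,X)$ be the closed set of maps $g$ of degree $1$ or $2$
such that $g^*T_X$ has a summand of negative degree. Give it the reduced
structure. The differential of the map $N\to X$, $g\mapsto g(0)$, factors through
$H^0(g^*T_X)\to T_{X,g(0)}$, so it is nowhere surjective. By (a), the image of
$N$ lies in a proper closed subset $Z\subset X$.

Let $U$ be the open set of transverse pairs of points of $X\setminus Z$, and take
a stable map over $U$. By Lemma~\ref{conic}, each component of $C$ contains a
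marked point. Hence $E=f^*T_X$ has no negative summand on any component, and
$H^1(C,E)=0$. For reducible $C=C_1\cup C_2$ this vanishing follows from
\[
0\to E|_{C_1}(-1)\to E\to E|_{C_2}\to0.
\]
By (b), $\ev^{-1}(U)$ is smooth, and its dimension at each point is
\[
2\Bigl(n+1-\sum d_i\Bigr)+(n-c)-1=e+\dim(X\times X).
\]
Now apply (a) to each component of $\ev^{-1}(U)$.
\end{proof}

\section{A Quadric Containing All the Conics}\label{quadric}

Let $t$ and $s$ be linear equations of $\TT_p$ and $\TT_q$ respectively, and let
$w=(w_1,\dots,w_{n-1})$ be a basis of the linear forms vanishing on
$\overline{pq}$. By transversality, $(s:t:w)$ are coordinates on $\PP^n$, and
\[
p=(1:0:0),\qquad q=(0:1:0),\qquad \TT_p=\{t=0\},\qquad \TT_q=\{s=0\}.
\]
Give the variables $s,t,w_j$ the \emph{weights} $1,-1,0$, and put $d=d_1$. The
monomials of degree $d$ and weight $\pm(d-1)$ are $s^{d-1}w_j$ and $t^{d-1}w_j$.
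The equations of $\TT_p$ and $\TT_q$ show that none of them occurs in $G_1$, and
that $s^{d-1}t$ does occur. Scale $G_1$ so that $s^{d-1}t$ has coefficient $1$.
The other monomials of degree $d$ and weight $d-2$ are $s^{d-2}w_jw_k$. Thus, for
some quadratic form $h(w)$, the quadric
\[
Q=st-h(w)
\]
has the following property:
\begin{equation}\label{weights}
\text{the parts of $G_1$ of weights $d-1$, $1-d$, $d-2$ are $0$, $0$, $s^{d-2}Q$.}
\end{equation}

The plane corresponding to $[v]\in\PP^{n-2}$ is $\Pi_v=\{(s:t:zv)\}$, with
coordinates $(s:t:z)$. The quadric cuts it in the conic
\[
C_v=\{st=h(v)z^2\}\subset\Pi_v .
\]
This conic is reduced, and $p$ and $q$ are smooth points of it.

\begin{lemma}\label{onquadric}
Every point of $\F$ is the inclusion of some $C_v$, marked at $p$ and $q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{conic}, a point of $\F$ is a conic $D\subseteq X$ which lies in
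some $\Pi_v$ and is smooth at $p$ and $q$. Its equation has no $s^2$ or $t^2$
term, because $p,q\in D$. Its tangent lines at these points are
$\TT_p\cap\Pi_v=\{t=0\}$ and $\TT_q\cap\Pi_v=\{s=0\}$. So the equation has no
$sz$ or $tz$ term, and it has a nonzero $st$ term. Thus $D=\{st=\mu z^2\}$ for
some $\mu\in\C$.

The point $(1:\mu z^2:zv)$ lies in $X$ for every $z\in\C$. At this point, a
monomial of degree $d$ and weight $m$ is a constant times $z^{d-m}$. Hence, by
\eqref{weights}, the coefficient of $z^2$ in the zero polynomial
$G_1(1,\mu z^2,zv)$ is $\mu-h(v)$. Therefore $\mu=h(v)$.
\end{proof}

\section{Division by the Quadric}\label{division}

We now decide which $C_v$ lie in $X$. In $G_i$, replace $st$ by $h(w)$ until no
monomial is divisible by $st$. This gives
\begin{equation}\label{rem}
G_i\equiv\sum_{k=1}^{d_i}A_{i,k}(w)\,s^{d_i-k}
+\sum_{k=1}^{d_i-1}B_{i,k}(w)\,t^{d_i-k}\pmod Q,
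\end{equation}
where $A_{i,k}$ and $B_{i,k}$ are forms of degree $k$. The monomials $s^{d_i}$
and $t^{d_i}$ are absent because $G_i$ and $Q$ vanish at $p$ and $q$. The
substitution preserves weights, so \eqref{weights} gives
\[
A_{1,1}=B_{1,1}=A_{1,2}=0 .
\]
Let $Y\subseteq\PP^{n-2}$ be the subscheme defined by the remaining forms
$A_{i,k}$ and $B_{i,k}$. Their degrees are exactly those listed in
Theorem~\ref{thm}, and their number is
\begin{equation}\label{count}
\sum_{i=1}^c(2d_i-1)-3=(n-2)-e .
\end{equation}

Let $\CC\subset\PP^{n-2}\times\PP^n$ be the subscheme cut out by $Q$ in the
family of planes $\Pi_v$. Over a chart $\{v_j=1\}$ it is given by the single
equation $st=h(v)z^2$, which is nonzero on every plane. So $\CC\to\PP^{n-2}$ is
flat, with fibers $C_v$. With the constant sections $p$ and $q$, it is a family
of stable maps to $\PP^n$.

\begin{lemma}\label{equations}
The restriction $\CC|_Y$ is a subscheme of $Y\times X$. Conversely, if
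$C_v\subseteq X$, then $[v]\in Y$.
\end{lemma}

\begin{proof}
By \eqref{rem}, the restriction of $G_i$ to $\CC$ over a chart is
\[
\sum_{k=1}^{d_i}A_{i,k}(v)\,s^{d_i-k}z^k+\sum_{k=1}^{d_i-1}B_{i,k}(v)\,t^{d_i-k}z^k .
\]
All the coefficients lie in the ideal of $Y$, which proves the first claim. For
the converse, set $z=1$. The affine curve $st=h(v)$ is a hyperbola or the union
of the two axes. In both cases the functions $1,s,s^2,\dots,t,t^2,\dots$ are
linearly independent on it. So if $G_i$ vanishes on $C_v$, then all $A_{i,k}(v)$
and $B_{i,k}(v)$ vanish.
\end{proof}

\section{The Main Theorem}\label{main}

We first recall how $\varphi$ is defined in families, cf.\ \cite[Lemma 6.4]{DS}.
A morphism $S\to\F$ is a family of conics $\pi:\mathcal D\to S$ with a map
$f:\mathcal D\to X$ and sections $\sigma_1,\sigma_2$ mapping to $p,q$. On a fiber
$C_v$, the coordinate $z$ cuts out the divisor $p+q$, so it trivializes
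$f^*\OO(1)(-\sigma_1-\sigma_2)$. Since $h^0(\OO_{C_v})=1$ and
$h^1(\OO_{C_v})=0$, the sheaf
\[
L=\pi_*\bigl(f^*\OO(1)(-\sigma_1-\sigma_2)\bigr)
\]
is a line bundle whose formation commutes with base change. Its sections $f^*w_j$
restrict to $v_jz$ on $C_v$. They therefore generate $L$ and define a morphism
$S\to\PP^{n-2}$ sending $C_v$ to $[v]$. For $S=\F$ this is $\varphi$, and in
general it is the composite of $S\to\F$ with $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{equations}, $\CC|_Y$ is a family of stable maps to $X$ whose marked
points map to $p$ and $q$. It defines a morphism
\[
\psi:Y\to\F .
\]
For this family, $z$ generates $L$ over each chart, and $f^*w_j=v_jz$ there. So
$\varphi\circ\psi$ is the inclusion $Y\hookrightarrow\PP^{n-2}$, as a morphism of
schemes. As $\varphi$ is separated, it follows that $\psi$ is a closed immersion.

By Lemmas~\ref{onquadric} and~\ref{equations}, $\psi$ is surjective. By
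Lemma~\ref{smooth}, $\F$ is reduced. A surjective closed immersion into a reduced
scheme is an isomorphism. Hence $\psi$ is an isomorphism, and $\varphi$ is a
closed immersion with image the scheme $Y$.

By \eqref{count}, $Y$ is defined in $\PP^{n-2}$ by $n-2-e\le n-2$ forms of
positive degree, so it is nonempty. By Lemma~\ref{smooth}, it is smooth of pure
dimension $e$. Its codimension thus equals the number of its equations, and it is
a complete intersection of the stated type.
\end{proof}

\begin{remark}
The conic $C_v$ is reducible exactly when $h(v)=0$. So the reducible conics form
the section of $\F$ by the quadric $\{h=0\}$. This explains the divisor class
that is computed in \cite[\S6]{Pan}.
\end{remark}

\begin{remark}
For a cubic hypersurface, after scaling $s$ and $t$ we can write
\[
G_1=s^2t+st^2+st\,\ell(w)-s\,h(w)-t\,h'(w)+g(w),
\]
where $\ell,h,h',g$ have degrees $1,2,2,3$. The remainder is $t(h-h')+(h\ell+g)$.
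So $\F$ is the complete intersection $\{h-h'=h\ell+g=0\}$ of type $(2,3)$.
\end{remark}

\end{document}
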